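\documentclass[leqno,12pt]{amsart}
\usepackage[margin=27truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation}{Notation}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\idd}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A local proof of the vanishing theorem]
{A local proof of the vanishing theorem of Demailly-Nadel-Nakano type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Inayama's vanishing theorem for vector bundles
with strictly Nakano positive singular Hermitian metrics on projective
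manifolds. We solve the $\dbar$-equation on small balls, average the solutions
with an explicit partition of unity, and sum a geometric series. Neither GAGA
nor extension across a hypersurface is used. The proof allows any K\"ahler form
and needs only local positivity. As applications of the method, we recover the
optimal $L^2$-estimate and the singular Demailly-Skoda and Griffiths theorems.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Nakano's vanishing theorem concerns smooth metrics on vector bundles, and that
of Nadel and Demailly \cite{Nad90}, \cite{Dem93} concerns singular metrics on
line bundles. A common generalization requires a notion of positivity which
avoids the curvature, because in higher rank the curvature of a singular metric
may fail to have measure coefficients \cite{Rau15}. Deng, Ning, Wang and Zhou
\cite{DNWZ23} characterized smooth Nakano semi-positive metrics by an optimal
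$L^2$-estimate. Inayama \cite{Ina22} turned this estimate into a definition and
proved a vanishing theorem containing both classical ones. The aim of this
article is to prove his theorem by elementary means.

In what follows, $E$ is a holomorphic vector bundle of rank $r$ on a complex
manifold $X$ of dimension $n$, and $h$ is a singular Hermitian metric on $E$.
Other notation is collected in Section \ref{sec:prelim}. We first recall
Inayama's positivity notions.

\begin{definition}[{\cite{Ina22}}]\label{def:nakano}
Let $h$ be Griffiths semi-positive. Consider the following condition on a Stein
open set $\Omega\subset X$ over which $E$ is trivial. For every K\"ahler form
$\eta$ and smooth strictly plurisubharmonic function $\psi$ on $\Omega$, every
$q\geq 1$, and every closed $f\in L^2_{(n,q)}(\Omega,E;\eta,he^{-\psi})$, the
equation $\dbar u=f$ has a solution with
\begin{equation}\label{eq:def}
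\int_\Omega |u|^2e^{-\psi}dV_\eta\leq
\int_\Omega\langle B_{\idd\psi}^{-1}f,f\rangle e^{-\psi}dV_\eta
\end{equation}
whenever the right-hand side is finite.

The metric $h$ is \emph{globally Nakano semi-positive} if this holds for all
such $\Omega$. It is \emph{locally Nakano semi-positive} if each point $x$ has a
neighborhood $V$ such that this holds whenever $x\in\Omega\subset V$. Given a
K\"ahler form $\omega$ on $X$ and $\delta>0$, a metric $h$ is \emph{globally}
(resp.\ \emph{locally}) \emph{strictly Nakano $\delta_\omega$-positive} if
$he^{\delta\varphi}$ is globally (resp.\ locally) Nakano semi-positive for every
potential $\varphi$ of $\omega$ on an open subset of $X$.
\end{definition}

The global conditions imply the local ones. Our main result is the following.

\begin{theorem}\label{thm:vanishing}
Let $X$ be a projective manifold and $\omega$ any K\"ahler form on $X$. If $h$
is locally strictly Nakano $\delta_\omega$-positive, then
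$$
H^q(X,K_X\otimes\mathscr{E}(h))=0\qquad\text{for all }q>0.
$$
\end{theorem}

This contains the main theorem of \cite{Ina22}, Theorem 1.5 there, in which the
positivity is global and $\omega$ is by convention the curvature of an ample
line bundle. Inayama uses Serre's GAGA to find a Stein Zariski open set on which
$E$ is trivial and $\omega$ has a potential. He solves the $\dbar$-equation on
that set and continues the solution across the complement by a removable
singularity theorem. Watanabe's extensions to weakly pseudoconvex manifolds and
spaces \cite{Wat25}, \cite{Wat26} also pass to Stein complements of analytic
sets. The theorems of Iwai \cite{Iwa21} and Inayama-Matsumura \cite{IM26} assume
instead that $h$ is generically smooth or can be suitably approximated.

Inayama's deduction takes few lines once GAGA and the removable singularity
theorem are granted. The simplification here lies in the prerequisites rather
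than in the line count: both tools disappear, and no other theorem takes their
place. Besides the hypothesis on small balls, we use the Cauchy-Schwarz
inequality, a geometric series, and the usual fine resolution. The complete
proof is in Sections \ref{sec:prelim} and \ref{sec:vanishing}.

The idea is as follows. Gluing local solutions $u_j$ with a partition of unity
$\{w_j\}$ produces the error $\sum\dbar w_j\wedge u_j$. We take
$w_j=|s_j|^2/\sum_i|s_i|^2$ for suitable polynomials $s_j$, and \emph{we use
$w_j$ itself as the weight for $u_j$}. The curvature gained from this weight is
exactly the loss caused by $\dbar w_j$. Hence any strict positivity of $h$ makes
the error smaller than the datum, and we can iterate.

The ingredients have precedents. Correcting an approximate inverse by a Neumann
series is classical. A similar balance against the curvature of
$\log\sum|s_i|^2$ underlies Skoda's division theorem \cite{Sko72}. Weights
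concentrating at a point are used in \cite{DNWZ23} to recover the curvature, and
holomorphic functions with prescribed growth are used in \cite{OC02} to build
solutions of the $\dbar$-equation in one variable. The fine resolution is the
one in \cite{Dem93} and \cite{Ina22}. We have not found the gluing argument
itself in the literature.

A closer look at the same construction gives the constant of
\cite[Theorem 1.4]{Ina22}.

\begin{theorem}\label{thm:l2}
In the setting of Theorem \ref{thm:vanishing}, for $q>0$ and every closed
$g\in L^2_{(n,q)}(X,E;\omega,h)$, the equation $\dbar u=g$ has a solution with
$$
\int_X|u|^2dV_\omega\leq\frac{1}{\delta q}\int_X|g|^2dV_\omega .
$$
\end{theorem}

It also answers \cite[Question 7.5]{Ina22}, with the local condition formulated
as in \cite[Section 2]{IM26}. Here $X$ is any complex manifold.

\begin{theorem}\label{thm:local}
If every point of $X$ has a neighborhood on which $h$ is globally Nakano
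semi-positive, then $h$ is globally Nakano semi-positive on $X$.
\end{theorem}

As an application, we obtain \cite[Theorems 1.3 and 1.6]{Ina22} without Siu's
Stein neighborhood theorem and without regularizing $h$ on large open sets.

\begin{theorem}\label{thm:ds}
If $h$ is Griffiths semi-positive, then $h\otimes\det h$ is globally Nakano
semi-positive. If $X$ is projective, $\delta>0$, and $he^{\delta\varphi}$ is
Griffiths semi-positive for all local potentials $\varphi$ of a K\"ahler form
$\omega$, then $H^q(X,K_X\otimes\mathscr{E}(h\otimes\det h))=0$ for $q>0$.
\end{theorem}

Section \ref{sec:prelim} fixes notation and records a pointwise inequality.
Theorem \ref{thm:vanishing} is proved in Section \ref{sec:vanishing}, Theorem
\ref{thm:l2} in Section \ref{sec:l2}, and Theorems \ref{thm:local} and
\ref{thm:ds} in Section \ref{sec:applications}. Section \ref{sec:problems}
states a remaining question.

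\section{Notation and Preliminaries}\label{sec:prelim}

\begin{notation}\leavevmode
\begin{itemize}
\item $\mathscr{E}(h)$: the sheaf of holomorphic sections $s$ of $E$ with
$|s|_h^2$ locally integrable.
\item $L^2_{(n,q)}(U,E;\eta,h)$: the $E$-valued $(n,q)$-forms on $U$ which are
square integrable for the K\"ahler form $\eta$ and the metric $h$.
\item $B_\sigma:=[\sigma\otimes Id_E,\Lambda_\eta]$, acting on $(n,q)$-forms,
for a real $(1,1)$-form $\sigma$.
\item \emph{closed}: $\dbar$-closed in the sense of distributions.
\end{itemize}
Pointwise norms, $B_\sigma$ and the volume form always refer to $h$ and to the
K\"ahler form in use.
\end{notation}

\subsection{A pointwise inequality}
At a point, write $\eta=\ai\sum dz_l\wedge d\bar z_l$ and
$\sigma=\ai\sum\sigma_l\,dz_l\wedge d\bar z_l$. Then $B_\sigma$ multiplies the
coefficient of $dz\wedge d\bar z_J$ by $\sum_{l\in J}\sigma_l$. Thus $B_\sigma$
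is increasing in $\sigma$, and $B_\eta=q$. Moreover
$\langle B_{\ai\bar\alpha\wedge\alpha}\beta,\beta\rangle=|\alpha^\star\beta|^2$
for a $(0,1)$-form $\alpha$, where $\alpha^\star$ is the adjoint of
$\alpha\wedge\cdot$\,.

\begin{lemma}\label{lem:cs}
Take numbers $w_j\geq0$, $(0,1)$-forms $\alpha_j$ and $E$-valued
$(n,q-1)$-forms $v_j$, and put $\rho=\sum w_j\alpha_j\wedge v_j$. If $\sigma>0$
and $\sigma\geq\sum w_j\ai\bar\alpha_j\wedge\alpha_j$, then
$\langle B_\sigma^{-1}\rho,\rho\rangle\leq\sum w_j|v_j|^2$.
\end{lemma}

\begin{proof}
Let $\beta=B_\sigma^{-1}\rho$. By the Cauchy-Schwarz inequality,
$$
\langle\rho,\beta\rangle^2
=\Big|\sum w_j\langle v_j,\alpha_j^\star\beta\rangle\Big|^2
\leq\Big(\sum w_j|v_j|^2\Big)\langle B_\sigma\beta,\beta\rangle
=\Big(\sum w_j|v_j|^2\Big)\langle\rho,\beta\rangle.\qedhere
$$
\end{proof}

\subsection{Singular Hermitian metrics}
A \emph{singular Hermitian metric} is a measurable family of Hermitian forms on
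the fibers, finite and positive definite almost everywhere. It is
\emph{Griffiths semi-positive} if $|\xi|_{h^\star}$ is plurisubharmonic for each
local holomorphic section $\xi$ of $E^\star$. Plurisubharmonic functions are
locally bounded above, so such a metric is locally bounded below by a smooth
one. Hence $L^2$-convergence for $h$ implies convergence as distributions, and
the closed $L^2$-forms form a Hilbert space. In particular, if $\dbar u=f$ has
an $L^2$-solution, then it has a unique one of minimal norm, which depends
linearly on $f$.

Let $h$ be locally strictly Nakano $\delta_\omega$-positive. Apply
\eqref{eq:def} to the metric $he^{\delta\varphi}$ and the weight
$\psi+\delta\varphi$. We see that each point is the center of arbitrarily small
coordinate balls $U$ with the following property. For every K\"ahler form $\eta$
and smooth plurisubharmonic $\psi$ on $U$, every $q\geq1$, and every closed
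$f\in L^2_{(n,q)}(U,E;\eta,he^{-\psi})$, we can solve $\dbar u=f$ with
\begin{equation}\label{eq:ball}
\int_U|u|^2e^{-\psi}dV_\eta\leq
\int_U\langle B^{-1}_{\delta\omega+\idd\psi}f,f\rangle e^{-\psi}dV_\eta
\end{equation}
whenever the right-hand side is finite. We call such balls \emph{admissible}.

\section{Vanishing theorems}\label{sec:vanishing}

We begin with a partition of unity on $\PP^N$. Let $\omega_{FS}=\idd\log|z|^2$,
and let $d$ be the distance given by $\cos d(z,a)=|\langle z,a\rangle|/|z||a|$.
From now on, $C$ and $c$ denote positive constants independent of the integer
$m$ and of the forms being estimated.

\begin{lemma}\label{lem:partition}
Let $0<\varepsilon<\pi/4$. There are closed balls $K_1,\dots,K_k\subset\PP^N$ of
radius $\varepsilon$, with centers $a_j$, and a number $0<\tau<1$ with the
following property. For each $m\geq2$, there are smooth functions $w_j\geq0$
with $\sum w_j=1$ and a smooth $d$-closed $(1,1)$-form $\theta$ such that
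\begin{enumerate}
\item $w_j>0$ and $-\idd\log w_j=\theta$ on $\{d(\cdot,a_j)<\pi/2\}$;
\item $\theta=\sum w_j\ai\bar\alpha_j\wedge\alpha_j$, where
$\alpha_j:=\dbar\log w_j$ $($and $\alpha_j:=0$ where $w_j=0)$;
\item $0\leq\theta\leq Cm^2\omega_{FS}$;
\item $w_j\leq\tau^{2m}$ outside $K_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $a_j$ so that every point is within $\varepsilon/2$ of one of them,
and put
$$
t_j=\frac{|\langle z,a_j\rangle|^2}{|z|^2|a_j|^2},\qquad S=\sum_j t_j^m,\qquad
w_j=\frac{t_j^m}{S},\qquad \theta=m\omega_{FS}+\idd\log S .
$$
Since $-\idd\log t_j=\omega_{FS}$ where $t_j>0$, we have (1). Therefore
$\idd w_j=w_j(\ai\bar\alpha_j\wedge\alpha_j-\theta)$. This also holds at the
zeros of $w_j$, which have order at least four. Summing over $j$ gives (2).

Since $\max_jt_j\geq\cos^2(\varepsilon/2)$, (4) holds with
$\tau=\cos\varepsilon/\cos(\varepsilon/2)$, and also $t_j^{m-2}\leq CS$. Now
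$\idd\,t_j^m\leq Cm^2t_j^{m-2}\omega_{FS}$ and $\idd\log S\leq S^{-1}\idd S$
give the upper bound in (3). The lower bound follows from (2).
\end{proof}

\begin{proposition}\label{prop:solve}
In the setting of Theorem \ref{thm:vanishing}, for $q>0$ every closed
$g\in L^2_{(n,q)}(X,E;\omega,h)$ equals $\dbar u$ for some
$u\in L^2_{(n,q-1)}(X,E;\omega,h)$.
\end{proposition}

\begin{proof}
Embed $X$ in $\PP^N$ and cover it by finitely many admissible balls of diameter
less than $\pi/4$. Apply Lemma \ref{lem:partition} with $2\varepsilon$ smaller
than a Lebesgue number of this cover. Then $K_j\cap X$ lies in one of the balls,
which we call $U_j$; we take $U_j=\emptyset$ if $K_j\cap X=\emptyset$. By (1),
$w_j>0$ on $U_j$. Fix $\chi_j\in C_c^\infty(U_j,[0,1])$ equal to $1$ near
$K_j\cap X$. The $U_j$ and $\chi_j$ do not depend on $m$.

We measure all forms with the K\"ahler form $\eta=\delta\omega+\theta|_X$. As $X$
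is compact, this does not change the $L^2$-spaces. By (3), on $X$ we have
$$
\theta\leq\lambda\eta,\qquad\lambda:=\frac{Cm^2}{1+Cm^2}.
$$
Let $Z$ be the Hilbert space of closed forms in $L^2_{(n,q)}(X,E;\eta,h)$, and
let $f\in Z$. For $\psi=-\log w_j$ we have $\delta\omega+\idd\psi=\eta$. So by
\eqref{eq:ball} the minimal solution $u_j$ of $\dbar u_j=f$ on $U_j$ for the
weight $w_j$ satisfies $\int_{U_j}w_j|u_j|^2\leq\frac1q\int_{U_j}w_j|f|^2$.
Summing over $j$,
\begin{equation}\label{eq:sum}
\sum_j\int_{U_j}w_j|u_j|^2\leq\frac1q\|f\|^2 .
\end{equation}
Put $v_j=\chi_ju_j$, extended by zero, and $Tf=\sum w_jv_j$. Then $T$ is linear,
and
\begin{equation}\label{eq:split}
f-\dbar Tf=e-\rho,\qquad e:=\sum w_j(f-\dbar v_j),\qquad
\rho:=\sum w_j\alpha_j\wedge v_j .
\end{equation}
By (2), Lemma \ref{lem:cs} applies with $\sigma=\lambda\eta$, for which
$B_\sigma=\lambda q$. Together with \eqref{eq:sum}, it gives
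$$
\|\rho\|^2\leq\lambda\|f\|^2 .
$$
The form $f-\dbar v_j=(1-\chi_j)f-\dbar\chi_j\wedge u_j$ vanishes on $K_j\cap X$,
and $|\dbar\chi_j|\leq C$ because $\eta\geq\delta\omega$. By (4) and
\eqref{eq:sum},
\begin{equation}\label{eq:error}
\|e\|\leq\tau^m\sum_j\Big(\int w_j|f-\dbar v_j|^2\Big)^{1/2}
\leq C\tau^m\|f\| .
\end{equation}
Thus $R:=Id-\dbar T$ maps $Z$ to itself, and
$$
\|R\|\leq\sqrt\lambda+C\tau^m\leq1-cm^{-2}+C\tau^m .
$$
Fix $m$ so large that this is less than $1$. Then $u=T\big(\sum_{l\geq0}R^lg\big)$
satisfies $\dbar u=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Let $\mathscr{L}^q$ be the sheaf of $E$-valued $(n,q)$-forms $u$ such that $u$
and $\dbar u$ are locally $L^2$ for $h$. It is a module over the smooth
functions, hence fine. A closed $(n,0)$-form is holomorphic, so the kernel of
$\dbar$ on $\mathscr{L}^0$ is $K_X\otimes\mathscr{E}(h)$. The complex
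$(\mathscr{L}^\bullet,\dbar)$ is exact in positive degrees, by \eqref{eq:ball}
with $\eta=\omega$ and $\psi=0$. Hence
$H^q(X,K_X\otimes\mathscr{E}(h))=H^q(\Gamma(X,\mathscr{L}^\bullet))$. Since $X$
is compact, this group vanishes for $q>0$ by Proposition \ref{prop:solve}.
\end{proof}

\section{$L^2$-estimates}\label{sec:l2}

The vanishing theorem is now proved. In this section we show that the gluing
loses nothing in the constant. We state this in a form which also covers Stein
manifolds.

\begin{proposition}\label{prop:sharp}
Let $M$ be a locally closed complex submanifold of $\PP^N$ of dimension $n$,
with a K\"ahler form $\omega$ and a smooth $(1,1)$-form $\gamma>0$. Let $h$ be a
singular Hermitian metric on $E\to M$ which is locally bounded below by a smooth
one. Fix $q\geq1$ and a relatively compact open set $Y\subset M$.

Suppose that each point of $M$ has arbitrarily small open neighborhoods $U$ with
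the following property. For every smooth plurisubharmonic $\psi$ on $U$ and
every closed $f\in L^2_{(n,q)}(U\cap Y,E;\omega,he^{-\psi})$, we can solve
$\dbar u=f$ on $U\cap Y$ with
$$
\int_{U\cap Y}|u|^2e^{-\psi}dV_\omega\leq
\int_{U\cap Y}\langle B_{\gamma+\idd\psi}^{-1}f,f\rangle e^{-\psi}dV_\omega .
$$
Then for every closed $g\in L^2_{(n,q)}(Y,E;\omega,h)$, we can solve
$\dbar u=g$ on $Y$ with
$$
\int_Y|u|^2dV_\omega\leq\int_Y\langle B_\gamma^{-1}g,g\rangle dV_\omega .
$$
\end{proposition}

\begin{proof}
This time we measure forms with $\omega$ and integrate over $Y$. For $\sigma>0$,
put $\|f\|_\sigma^2=\int_Y\langle B_\sigma^{-1}f,f\rangle$. The formula
$\langle B_\sigma^{-1}x,x\rangle
=\sup_\beta(2\operatorname{Re}\langle x,\beta\rangle
-\langle B_\sigma\beta,\beta\rangle)$
shows that $\|\cdot\|_\sigma$ is decreasing in $\sigma$, and that
\begin{equation}\label{eq:parallel}
\|x+y\|^2_{\sigma+\sigma'}\leq\|x\|_\sigma^2+\|y\|_{\sigma'}^2 .
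\end{equation}

Choose $U_j$ and $\chi_j$ as in the proof of Proposition \ref{prop:solve}, with
the compact set $\overline Y$ in place of $X$ and the given neighborhoods in
place of admissible balls. For a closed $L^2$-form $f$ on $Y$, let $u_j$ be the
minimal solution on $U_j\cap Y$ for the weight $w_j$. Define $v_j$, $T$, $e$ and
$\rho$ by the same formulas. In place of \eqref{eq:sum} we have
$$
\sum_j\int_{U_j\cap Y}w_j|u_j|^2\leq\|f\|^2_{\theta+\gamma}\leq C\|f\|^2,
$$
so \eqref{eq:split} and \eqref{eq:error} still hold.

Fix $0<s<1$; the constants may depend on $s$. Since
$\sum w_j\alpha_j=\dbar\sum w_j=0$, we can write
$\rho=\sum w_j\alpha_j\wedge(v_j-Tf)$. Lemma \ref{lem:cs} then gives
\begin{equation}\label{eq:variance}
\|\rho\|^2_{\theta+s\gamma}\leq\sum_j\int w_j|v_j-Tf|^2
=\sum_j\int w_j|v_j|^2-\|Tf\|^2\leq\|f\|^2_{\theta+\gamma}-\|Tf\|^2 .
\end{equation}
On $\overline Y$ we have $0\leq\theta\leq Cm^2\gamma$, and so
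$\theta+s\gamma\leq\frac{Cm^2+s}{Cm^2+1}(\theta+\gamma)$. Consequently
$$
\|f\|_{\theta+\gamma}\leq(1-cm^{-2})\|f\|_{\theta+s\gamma},\qquad
cm^{-1}\|\cdot\|\leq\|\cdot\|_{\theta+s\gamma}\leq C\|\cdot\| .
$$
Hence $Id-\dbar T$ has norm at most $1-cm^{-2}+Cm\tau^m$ for
$\|\cdot\|_{\theta+s\gamma}$. For large $m$, the Neumann series therefore yields
a closed $f$ with $\dbar Tf=g$ and $\|f\|\leq Cm^3\|g\|$. For this $f$ we have
$\|e\|\leq Cm^3\tau^m\|g\|$.

By \eqref{eq:split}, $f=-\rho+(g+e)$. So \eqref{eq:variance} and
\eqref{eq:parallel} give
$$
\|Tf\|^2\leq\|f\|^2_{\theta+\gamma}-\|\rho\|^2_{\theta+s\gamma}
\leq\frac{1}{1-s}\|g+e\|_\gamma^2 .
$$
The minimal solution of $\dbar u=g$ obeys the same bound and depends on neither
$m$ nor $s$. Let $m\to\infty$ and then $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:l2}]
Apply Proposition \ref{prop:sharp} with $M=Y=X$ and $\gamma=\delta\omega$. Its
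hypothesis is \eqref{eq:ball}, and $B_\gamma=\delta q$.
\end{proof}

\section{Applications}\label{sec:applications}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Griffiths semi-positivity is a local property. Let $\Omega,\eta,\psi,f$ be as in
Definition \ref{def:nakano}. Embed the Stein manifold $\Omega$ in
$\mathbb{C}^N\subset\PP^N$, and let $Y\Subset\Omega$ be a Stein open set. For
every sufficiently small ball $U\subset\Omega$ around a given point, $U\cap Y$
is a Stein subset of an open set on which $h$ is globally Nakano semi-positive.
So Proposition \ref{prop:sharp} applies to $M=\Omega$, the K\"ahler form $\eta$,
the metric $he^{-\psi}$ and $\gamma=\idd\psi$. It gives a solution $u_Y$ of
$\dbar u_Y=f$ on $Y$ whose squared norm is at most the right-hand side of
\eqref{eq:def}.

Extend $u_Y$ by zero and let $Y$ exhaust $\Omega$. A subsequence converges
weakly in $L^2_{(n,q-1)}(\Omega,E;\eta,he^{-\psi})$. The limit solves
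$\dbar u=f$ and satisfies \eqref{eq:def}.
\end{proof}

For Theorem \ref{thm:ds} we quote three classical results.
\begin{enumerate}
\item[(a)] Near each point, a Griffiths semi-positive singular metric is the
increasing pointwise limit of smooth Griffiths semi-positive metrics
\cite[Proposition 3.1]{BP08}.
\item[(b)] If $h$ is smooth and Griffiths semi-positive, then $h\otimes\det h$
has Nakano semi-positive curvature \cite{DS80}.
\item[(c)] A smooth metric with Nakano semi-positive curvature satisfies
\eqref{eq:def} on every Stein open set \cite{Dem82}.
\end{enumerate}
The passage to the limit below is that of \cite[Proposition 6.1]{Ina22}.

\begin{proof}[Proof of Theorem \ref{thm:ds}]
By (a) and (b), each point has a neighborhood $V$ on which $H=h\otimes\det h$ is
the increasing limit of smooth Nakano semi-positive metrics $H_\nu$. For a
holomorphic section $\xi$ of the dual bundle, the plurisubharmonic functions
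$|\xi|_{H_\nu^\star}$ decrease to $|\xi|_{H^\star}$. So $H$ is Griffiths
semi-positive.

Take data $\Omega\subset V$, $\eta,\psi,f$ as in Definition \ref{def:nakano} for
$H$, and let $I$ be the right-hand side of \eqref{eq:def}. By (c), there are
solutions $u_\nu$ with $\int|u_\nu|^2_{H_\mu}e^{-\psi}\leq I$ for all
$\mu\leq\nu$. A subsequence converges weakly for $H_1e^{-\psi}$ to a solution
$u$. Each of these bounds defines a closed convex set, so $u$ satisfies all of
them. By monotone convergence, $\int|u|_H^2e^{-\psi}\leq I$. Thus $H$ is
globally Nakano semi-positive on $V$, and hence on $X$ by Theorem
\ref{thm:local}.

In the second assertion, the same argument applied to $he^{\delta\varphi}$ shows
that $He^{(r+1)\delta\varphi}$ is locally Nakano semi-positive. We conclude by
Theorem \ref{thm:vanishing}; Theorem \ref{thm:local} is not needed for this
part.
\end{proof}

\section{Related problems}\label{sec:problems}

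The projective embedding enters our argument only through Lemma
\ref{lem:partition}. This suggests the following local version of
\cite[Question 7.2]{Ina22}.

\begin{question}
Does Theorem \ref{thm:vanishing} hold on every weakly pseudoconvex K\"ahler
manifold, with the weights $t_j^m$ replaced by exponentials of local K\"ahler
potentials?
\end{question}

\end{document}
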